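\documentclass[11pt, a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\defn}[1]{{\bf#1}}
\newcommand{\JIrr}{\mathrm{JIrr}}
\newcommand{\MIrr}{\mathrm{MIrr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that shellable semidistributive lattices are extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Segovia showed that a shellable join-semidistributive lattice is
join-extremal, and hence that a shellable semidistributive lattice is extremal.
We give a shorter, self-contained proof. It needs no edge-labeling and applies
the semidistributive law once. For each join-irreducible $p$, it examines a
single chain of the shelling: the first one containing an element $x$ with
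$x\wedge p=p_*$.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Every lattice considered below is finite.}

Let $L$ be a lattice, with least element $\hat0$ and greatest element $\hat1$.
Its chains are the faces of a simplicial complex, the \defn{order complex} of
$L$. A \defn{shelling} of $L$ is an ordering $F_1,\dots,F_k$ of its maximal
chains in which, whenever $i<j$, some $l<j$ satisfies $F_i\cap F_j\subseteq F_l$
and $|F_j\setminus F_l|=1$. The lattice is \defn{shellable} if it has a shelling
\cite{BW96}. In a shelling, each chain after the first therefore shares all but
one of its elements with an earlier chain. Nothing else about shellings will be
used.

We call $L$ \defn{join-semidistributive} if it satisfies the law
\[
x\vee y=x\vee z\quad\Longrightarrow\quad x\vee(y\wedge z)=x\vee y,
\]
and \defn{semidistributive} if both $L$ and its dual satisfy this law.

Write $x\lessdot y$ when $y$ covers $x$. An element $p$ with exactly one lower
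cover $p_*$ is \defn{join-irreducible}; every element strictly below $p$ is then
below $p_*$. These elements form the set $\JIrr(L)$, and the join-irreducibles
of the dual lattice form the set $\MIrr(L)$. The \defn{length} $\ell(L)$ is the
largest value of $|F|-1$ over all chains $F$ of $L$. Following Markowsky
\cite{Mar92}, we say that $L$ is \defn{join-extremal} when $\ell(L)=|\JIrr(L)|$,
and \defn{extremal} when $\ell(L)=|\JIrr(L)|=|\MIrr(L)|$.

M\"uhle \cite{Muh23} raised the question of whether EL-shellability forces a
semidistributive lattice to be extremal. Segovia \cite{Seg25} showed that
shellability already does so for congruence uniform lattices. Matsushita,
Miyashita and Tani \cite[Section 3]{MMT26} proved a result that covers graded
join-semidistributive lattices. The general case is due to Chen and Segovia, and
the purpose of this note is to simplify their proof.

\begin{theorem}[{\cite[Theorem 1]{CS26}}]\label{thm:main}
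Every shellable join-semidistributive lattice is join-extremal. Every shellable
semidistributive lattice is extremal.
\end{theorem}

Extremal semidistributive lattices are left modular \cite[Theorem 1.4]{TW19},
left modular lattices are EL-shellable \cite{Liu99}, and EL-shellable lattices
are shellable \cite{BW96}. As observed in \cite{CS26}, Theorem~\ref{thm:main}
closes this cycle, so the four properties coincide for semidistributive
lattices. These implications play no role in the proof.

The argument of \cite{CS26} constructs an edge-labeling of $L$ by
join-irreducibles and checks that labels do not repeat along a chain. Its main
step identifies two pairs of labels across an exchange of maximal chains, which
gives an inclusion of label sets that is then propagated along the shelling. Its
last step quotes the equality $|\JIrr(L)|=|\MIrr(L)|$ for semidistributive
lattices. We keep from \cite{CS26} the idea of using one-element exchanges to
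bring every join-irreducible back to the first chain of the shelling. The change
is that we represent a join-irreducible by a set of \emph{elements} of $L$
instead of a set of edges. The labeling and the label sets are then unnecessary,
and the main step reduces to computing one meet. Duality replaces the quoted
equality.

Section~\ref{sec:lemma} defines these sets and proves the one lemma that we
need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{A set attached to a join-irreducible}
\label{sec:lemma}

For $p\in\JIrr(L)$, let
\[
K(p)=\{x\in L\mid x\wedge p=p_*\}.
\]
This set contains $p_*$ and does not contain $\hat1$.

\begin{lemma}\label{lem:exit}
Let $L$ be join-semidistributive and $p\in\JIrr(L)$. If $c\lessdot b$ with
$c\in K(p)$ and $b\notin K(p)$, then $p$ is the least element of
$\{y\in L\mid y\leq b,\ y\nleq c\}$.
\end{lemma}

\begin{proof}
We have $p_*=c\wedge p<b\wedge p\leq p$, so $p\leq b$ and $p\nleq c$. If also
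$y\leq b$ and $y\nleq c$, then $c\vee y=b=c\vee p$, and therefore
$c\vee(y\wedge p)=b$. Since $p_*\leq c$, this rules out $y\wedge p\leq p_*$.
Hence $p\leq y$.
\end{proof}

\begin{remark}
Both the set and the lemma are classical. In a semidistributive lattice, $K(p)$
is the interval $[p_*,\kappa(p)]$, where $\kappa$ is the usual bijection from
$\JIrr(L)$ to $\MIrr(L)$ \cite[Chapter II]{FJN95}. The lemma is the standard way
to recognize that $p$ labels the cover $c\lessdot b$; compare
\cite[Proposition 9.1]{Tho21}. Thus a maximal chain meets $K(p)$ exactly when
$p$ is one of its labels, and the second paragraph of the proof below takes the
place of \cite[Lemma 5]{CS26}. This remark is not used in the proof.
\end{remark}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_1,\dots,F_k$ be a shelling of a join-semidistributive lattice $L$, and
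let $p\in\JIrr(L)$. As $K(p)$ is nonempty, there is a first chain $G$ of the
shelling that meets it. Let $c$ be the largest element of $G\cap K(p)$, and let
$b$ be the successor of $c$ in $G$. Lemma~\ref{lem:exit} applies to
$c\lessdot b$.

We claim that $G=F_1$. Otherwise, an earlier chain $F$ contains all but one of
the elements of $G$. Since $F$ avoids $K(p)$, the missing element is $c$. In
particular $c\neq\hat0$, so $c$ has a predecessor $a$ in $G$, and $a,b\in F$.
Let $y$ be the predecessor of $b$ in $F$, so that $a\leq y$. Being distinct
lower covers of $b$, the elements $c$ and $y$ are incomparable. Hence
$c\wedge y=a$ because $a\lessdot c$, and $p\leq y$ by Lemma~\ref{lem:exit}. It
follows that
\[
a\wedge p=c\wedge y\wedge p=c\wedge p=p_*.
\]
So $a\in F\cap K(p)$, a contradiction.

Thus $c\lessdot b$ is a cover of $F_1$, and by Lemma~\ref{lem:exit} this cover
determines $p$. Therefore $|\JIrr(L)|\leq|F_1|-1\leq\ell(L)$. Conversely, each
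element is the join of the join-irreducibles below it, so their number increases
strictly along any chain. This gives $\ell(L)\leq|\JIrr(L)|$, and $L$ is
join-extremal.

If $L$ is semidistributive, then its dual is join-semidistributive and has the
same chains as $L$. Applying the first statement to the dual gives
$\ell(L)=|\MIrr(L)|$, so $L$ is extremal.
\end{proof}

\section*{Disclosure of automated assistance}

The proof and the text of this note were produced by Claude, an AI system
developed by Anthropic.

\end{document}
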